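\documentclass[11pt,oneside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\fr}{\mathfrak}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corol}[lemma]{Corollary}

\begin{document}
\title[Geodesic orbit spaces with abelian isotropy]{A short proof of the normality of geodesic orbit spaces with abelian isotropy subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact, connected, semisimple Lie group and let $S$ be a closed abelian subgroup. A theorem of Souris states that every $G$-invariant geodesic orbit metric on $G/S$ is normal. We give a one-page proof, which reads off the inducing bi-invariant metric from the root planes of a maximal torus. The argument needs neither the classification of geodesic orbit flag manifolds nor Kostant's description of naturally reductive metrics, and it involves no combinatorics of root systems.
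\end{abstract}
\maketitle

\section{Introduction}

A Riemannian homogeneous space $(G/H,g)$ is a \emph{geodesic orbit space} (or \emph{g.o. space}) if each of its geodesics is an orbit of a one-parameter subgroup of $G$. The systematic study of these spaces began with Kowalski and Vanhecke (\cite{KoVa}), and a general account can be found in \cite{BeNi}. The basic examples are the \emph{naturally reductive} spaces and, among those, the \emph{normal} spaces, whose metric comes from a bi-invariant Riemannian metric on $G$ (Definition \ref{defs}). In general a g.o. space need not be naturally reductive (\cite{Ka}), and a naturally reductive space need not be normal.

For compact $G$, the g.o. metrics have been determined under various hypotheses on the isotropy subgroup. The known cases include flag manifolds (\cite{AlAr}), simply connected spaces of positive Euler characteristic (\cite{AlNi}) and simply connected spaces with simple isotropy subgroup (\cite{CNN}). A recent preprint of Chen, Chen, Yan and Zhu (\cite{CCYZ}) treats arbitrary isotropy when $G$ is simple. For abelian isotropy, Souris showed that the three classes above coincide. The aim of this note is to give a short, self-contained proof of his result.

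\begin{theorem}\label{main}\emph{(\cite{So})}
Let $G$ be a compact, connected, semisimple Lie group and let $S$ be a closed abelian subgroup, not necessarily connected. For a $G$-invariant Riemannian metric $g$ on $G/S$, the following are equivalent:

\noindent\emph{(i)} $(G/S,g)$ is a geodesic orbit space.

\noindent\emph{(ii)} The metric $g$ is $G$-naturally reductive.

\noindent\emph{(iii)} The metric $g$ is normal.
\end{theorem}

\noindent The resulting classification, which is also due to Souris, reads as follows. Here $\fr g=\fr g_1\oplus\cdots\oplus\fr g_k$ is the decomposition of the Lie algebra of $G$ into simple ideals, and $B$ is the negative of its Killing form.

\begin{corol}\label{class}\emph{(\cite{So})}
Let $G$ and $S$ be as in Theorem \ref{main}. Assign to $(\lambda_1,\dots,\lambda_k)\in(0,\infty)^k$ the normal metric induced by $\sum_{j}\lambda_jB|_{\fr g_j\times\fr g_j}$. This is a bijection onto the set of $G$-invariant g.o. metrics on $G/S$. In particular, for simple $G$ the g.o. metric is unique up to scale.
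\end{corol}

\subsection{Overview of the approach}

The substance of Theorem \ref{main} is the implication (i) $\Rightarrow$ (iii). The proof in \cite{So} passes to the flag manifold $G/C_G(S^0)$, invokes the classification in \cite{AlAr} and eliminates its two exceptional families. It then treats the centralizer by an induction on roots, constructs a linear geodesic graph, and finally obtains normality from Kostant's theorem (\cite{Kos}).

We use a maximal torus containing $S^0$ in place of the centralizer, and we prove normality directly. Let $\fr t$ be the Lie algebra of that torus. The g.o. condition is applied three times.
\begin{enumerate}
\item Pairing it with $\fr t$ shows that the metric is a multiple of $B$ on each root plane.
\item Evaluating it on two root planes shows that planes with different multiples commute. Hence there is just one multiple on each simple ideal, and these numbers define a bi-invariant metric.
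\item Evaluating it on a vector with non-zero components in all root planes shows that this bi-invariant metric induces $g$.
\end{enumerate}

Each of these computations has a precedent. The first is an infinitesimal case of Nikonorov's result that g.o. metrics are invariant under the normalizer of the isotropy algebra (\cite[Corollary 4]{Ni}). The second starts from the identity of Alekseevsky and Nikonorov for the bracket of two eigenvectors of the metric (see \cite[Corollary 3]{AlNi} and the proposition before it). The test vector in the third is of the kind used in \cite[Section 6]{So} to linearize the geodesic graph, and for simple $G$ that step is a case of \cite[Lemma 3.9]{CCYZ}. We also mention the normality criterion \cite[Lemma 3.6]{CCYZ}, which is stated for simple $G$ and goes through Kostant's theorem. Our contribution is the observation that, once they are carried out relative to $\fr t$, these three computations prove the whole theorem for every semisimple $G$. None of the results just mentioned is assumed below. We rely only on the elementary properties of Killing fields and of compact Lie algebras recalled in Section \ref{prel}.

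\section{Preliminaries}\label{prel}

Throughout, $G$, $S$ and $g$ are as in Theorem \ref{main}, $\fr s$ is the Lie algebra of $S$, and $o=eS$. Orthogonality and symmetry refer to $B$ unless another product is named. The invariance of $B$ will be used in the form $B([X,Y],Z)=B(Y,[Z,X])$.

\subsection{The metric endomorphism and the geodesic lemma}

For $X\in\fr g$, let $X^*$ be the Killing field on $G/S$ whose flow is the action of $\exp(tX)$. The map $X\mapsto X^*_o$ is onto $T_o(G/S)$ and has kernel $\fr s$. We define a form $\langle\ ,\ \rangle$ on $\fr g$ and an endomorphism $A:\fr g\to\fr g$ by
\[
\langle X,Y\rangle=g(X^*_o,Y^*_o)=B(AX,Y),\qquad X,Y\in\fr g.
\]
The form is $\Ad_S$-invariant, and $A$ is symmetric and positive semidefinite with kernel $\fr s$. Defining $A$ on all of $\fr g$ spares us the choice of a complement of $\fr s$ in advance.

\begin{definition}\label{defs}
The metric $g$ is $G$-naturally reductive if $\fr s$ has an $\Ad_S$-invariant complement $\fr m$ in $\fr g$ such that
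\begin{equation}\label{NR}
\langle[X,Y],Z\rangle+\langle Y,[X,Z]\rangle=0\quad\text{for all } X,Y,Z\in\fr m.
\end{equation}
It is normal, induced by an $\Ad$-invariant inner product $Q$ on $\fr g$, if $\langle\ ,\ \rangle$ and $Q$ agree on the $Q$-orthogonal complement of $\fr s$.
\end{definition}

No projections on $\fr m$ appear in \eqref{NR} because $\langle\fr s,\fr g\rangle=\{0\}$. Next we recall the geodesic lemma, together with its proof.

\begin{lemma}\label{geod}\emph{(\cite{KoVa}, \cite{AlAr})}
The curve $\exp(tW)\cdot o$, $W\in\fr g$, is a geodesic if and only if $\langle[W,Y],W\rangle=0$ for all $Y\in\fr g$, that is, if and only if $[W,AW]=0$. Consequently, $(G/S,g)$ is a g.o. space if and only if for every $X\in\fr g$ there exists $\xi\in\fr s$ with
\begin{equation}\label{GO}
[X+\xi,AX]=0.
\end{equation}
\end{lemma}

\begin{proof}
For Killing fields $U,V$, the skew-symmetry of $\nabla U$ and $\nabla V$ gives $g(\nabla_UU,V)=-g(\nabla_VU,U)=g([U,V],U)$. Since $[W^*,Y^*]=-[W,Y]^*$, we obtain
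\[
g(\nabla_{W^*}W^*,Y^*)_o=-\langle[W,Y],W\rangle=B([W,AW],Y).
\]
The field $\nabla_{W^*}W^*$ is invariant under the flow of $W^*$, so it vanishes along the orbit of $o$ exactly when it vanishes at $o$. This proves the first assertion. For the second, it suffices by homogeneity to consider geodesics starting at $o$. The orbits with initial velocity $X^*_o$ are those of the vectors $W=X+\xi$ with $\xi\in\fr s$, and for these $AW=AX$.
\end{proof}

\subsection{Root planes}\label{roots}

As $\fr s$ is abelian, it lies in a maximal abelian subalgebra $\fr t$ of $\fr g$, which we fix. Let
\[
\fr g=\fr t\oplus\fr q,\qquad \fr q=\bigoplus_{\alpha\in R^+}\fr m^\alpha,
\]
be the real root space decomposition, where the positive roots $\alpha$ are viewed as non-zero real linear forms on $\fr t$. We need the following standard facts (see for example \cite[Chapter V]{BtD}).
\begin{itemize}
\item[(R1)] The decomposition is orthogonal. Each $\fr m^\alpha$ is a plane, on which $\ad_H$, $H\in\fr t$, acts as $\alpha(H)$ times a fixed rotation by a right angle. These planes are non-trivial, irreducible and pairwise inequivalent $\fr t$-modules.
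\item[(R2)] $[\fr m^\alpha,\fr m^\alpha]\subseteq\fr t$ for all $\alpha\in R^+$.
\item[(R3)] We have $\fr t=\bigoplus_j(\fr t\cap\fr g_j)$. Each root plane lies in one of the ideals $\fr g_j$, and each $\fr g_j$ contains a root plane.
\end{itemize}

\section{The form of a g.o. metric on $G/S$}\label{form}

In this section $(G/S,g)$ is a g.o. space. We show that, modulo $\fr s$, its metric endomorphism is that of a bi-invariant metric.

\begin{theorem}\label{nec}
There exist $\lambda_1,\dots,\lambda_k>0$ such that the endomorphism $L$ of $\fr g$ given by $L|_{\fr g_j}=\lambda_j\Id$ satisfies
\[
L^{-1}AX-X\in\fr s\quad\text{for all } X\in\fr g.
\]
\end{theorem}

\subsection{Proof of Theorem \ref{nec}}

The theorem follows from the three propositions below. The first two define $L$ and give $L^{-1}AX=X$ for $X\in\fr q$, and the third covers $X\in\fr t$.

\begin{prop}\label{one}
We have $A\fr t\subseteq\fr t$, and $A|_{\fr m^\alpha}=a_\alpha\Id$ with $a_\alpha>0$ for each $\alpha\in R^+$.
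\end{prop}

\begin{prop}\label{two}
The number $a_\alpha$ takes the same value $\lambda_j$ for all root planes $\fr m^\alpha\subset\fr g_j$.
\end{prop}

\begin{prop}\label{three}
With these $\lambda_j$, we have $L^{-1}AH-H\in\fr s$ for all $H\in\fr t$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{one}]
Pair Equation \eqref{GO} with $H\in\fr t$. Since $[H,\xi]=0$, we get
\[
0=B([X+\xi,AX],H)=B(AX,[H,X])\quad\text{for all } X\in\fr g.
\]
Thus $A\ad_H$ is skew-symmetric. As $A$ is symmetric and $\ad_H$ is skew-symmetric, this says that $A\ad_H=\ad_HA$. By (R1), $A$ preserves $\fr t$ and each $\fr m^\alpha$. Being symmetric, it is a scalar on each of these irreducible planes. The scalars are positive because $A$ is positive semidefinite with kernel $\fr s\subseteq\fr t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{two}]
Suppose that $a_\alpha\neq a_\beta$, and let $X\in\fr m^\alpha$, $Y\in\fr m^\beta$. Equation \eqref{GO} for $X+Y$ reads
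\[
(a_\alpha-a_\beta)[X,Y]=[\xi,a_\alpha X+a_\beta Y]\in\fr m^\alpha\oplus\fr m^\beta.
\]
However, $[X,Y]$ is orthogonal to $\fr m^\alpha$, since (R2) gives $B([X,Y],X')=B(Y,[X',X])=0$ for $X'\in\fr m^\alpha$. Likewise it is orthogonal to $\fr m^\beta$. Therefore,
\begin{equation}\label{comm}
[\fr m^\alpha,\fr m^\beta]=\{0\}\quad\text{whenever } a_\alpha\neq a_\beta.
\end{equation}

Now fix a root plane $\fr m^\alpha\subset\fr g_j$, and let $\fr a$ be the subalgebra generated by all $\fr m^\gamma$ with $a_\gamma=a_\alpha$. It is normalized by $\fr t$, and by \eqref{comm} every root plane either lies in $\fr a$ or commutes with $\fr a$. So $\fr a$ is an ideal of $\fr g$. It meets the simple ideal $\fr g_j$ non-trivially, and hence contains it. A plane $\fr m^\beta\subset\fr g_j$ with $a_\beta\neq a_\alpha$ would thus be central in $\fr g_j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
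Put $P=L^{-1}A$. Then $P|_{\fr q}=\Id$, and $P\fr t\subseteq\fr t$ by (R3). Since $L^{-1}[X,Y]=[X,L^{-1}Y]$, Equation \eqref{GO} is equivalent to $[X+\xi,PX]=0$. Apply it to $X=H+Z$, where $Z=\sum_{\alpha\in R^+}Z_\alpha$ with $0\neq Z_\alpha\in\fr m^\alpha$ for every $\alpha$. As $H$, $\xi$ and $PH$ all lie in $\fr t$, we find
\[
0=[H+\xi+Z,\,PH+Z]=[H+\xi-PH,\,Z].
\]
By (R1), every root vanishes on $H+\xi-PH\in\fr t$. This vector is therefore central in the semisimple algebra $\fr g$, so it is zero. Hence $PH-H=\xi\in\fr s$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{main}}

(i) $\Rightarrow$ (iii). Take $L$ from Theorem \ref{nec}, and let
\[
Q=B(L\,\cdot\,,\,\cdot\,)=\sum_{j=1}^k\lambda_jB|_{\fr g_j\times\fr g_j}.
\]
This is an $\Ad$-invariant inner product on $\fr g$. If $X,Y$ are $Q$-orthogonal to $\fr s$, then Theorem \ref{nec} gives
\[
\langle X,Y\rangle=B(AX,Y)=Q(L^{-1}AX,Y)=Q(X,Y).
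\]
So $g$ is the normal metric induced by $Q$.

The two remaining implications are classical.

(iii) $\Rightarrow$ (ii). Let $g$ be induced by $Q$, and let $\fr m$ be the $Q$-orthogonal complement of $\fr s$, which is $\Ad_S$-invariant. We have $\langle X,Z\rangle=Q(X,Z)$ for all $X\in\fr g$ and $Z\in\fr m$, because both sides vanish for $X\in\fr s$. Hence \eqref{NR} follows from the invariance of $Q$.

(ii) $\Rightarrow$ (i). Let $\fr m$ be as in \eqref{NR} and let $W\in\fr m$. Then $\langle[W,Y],W\rangle=0$ holds for $Y\in\fr m$ by \eqref{NR}, and for $Y\in\fr s$ by the $\Ad_S$-invariance of $\langle\ ,\ \rangle$. By Lemma \ref{geod}, $\exp(tW)\cdot o$ is a geodesic. The vectors $W^*_o$, $W\in\fr m$, exhaust $T_o(G/S)$, so $(G/S,g)$ is a g.o. space.\qed

\subsection{Proof of Corollary \ref{class}}

By Theorem \ref{main}, each product $Q=\sum_j\lambda_jB|_{\fr g_j\times\fr g_j}$ with $\lambda_j>0$ induces a g.o. metric, and the proof of (i) $\Rightarrow$ (iii) shows that every g.o. metric arises in this way. For injectivity, choose a root plane $\fr m^\alpha\subset\fr g_j$. It is $Q$-orthogonal to $\fr t\supseteq\fr s$ for every such $Q$, so $\langle\ ,\ \rangle=\lambda_jB$ on $\fr m^\alpha$. Thus the metric determines each $\lambda_j$.\qed

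\end{document}
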